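\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}

\title{\textbf{On the monodromy and the classification of conformal geodesics in the M\"obius space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the critical curves of the conformal arclength in the conformal sphere $\Q_n$, for every $n$ and with no genericity or closedness assumption. Magliaro, Mari and Rigoli proved that a critical curve without vertices lies in a $4$-sphere. We show that only circles can have vertices, and we determine exactly which monodromies occur and how many curves have each of them. For closed curves, which lie in a $3$-sphere, Musso and Nicolodi proved that the period map is injective. We find that in general it is not: it has a fold, and it is at most two-to-one. The monodromy and the conformal length of one period together form a complete invariant. As an application, we classify the closed four-dimensional conformal geodesics with non-constant curvatures in $\mathbb S^1\times\mathbb S^{n-1}$.
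\end{abstract}

\section{Introduction}

The simplest variational problem for curves in M\"obius geometry is the one defined by the conformal arclength $\di s$, an invariant $1$-form of the third order whose zeros are the vertices of the curve. Its critical curves are called conformal geodesics. They were integrated in the conformal $3$-sphere $\Q_3$ by E. Musso \cite{Mu}. In arbitrary dimension, M. Magliaro, L. Mari and M. Rigoli \cite{MMR} proved that a conformal geodesic without vertices is contained in a totally umbilical $\Q_4$, and expressed it by quadratures. Our first result removes the hypothesis on the vertices (Theorem \ref{vertices}).

\begin{theorem*}
A conformal geodesic in $\Q_n$, possibly with vertices, is either contained in a circle, or is part of a complete real analytic geodesic without vertices. In particular, it always lies in a totally umbilical $\Q_4$.
\end{theorem*}

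The proof is short, and most of the paper concerns the global problem that remains: to say which curves of $\Q_4$ one gets. The square $u$ of the second conformal curvature of a geodesic solves
\[
\dot u^2=4P(u),
\]
where $P$ is a cubic polynomial. Apart from the geodesics with constant curvatures and from one explicit one-parameter family, $u$ is non-constant and periodic. Following \cite{MN}, we then call the geodesic \emph{quasi-periodic}, and call the least period $L$ of $u$ its \emph{wavelength}. If such a geodesic $f$ lies in no $3$-sphere, then in a suitable chart $\mathbb C^2$ of $\Q_4$
\begin{equation}\label{mono}
f(s+L)=Mf(s),\qquad M(z_1,z_2)=e^{\ell}\big(e^{i\theta_1}z_1,e^{i\theta_2}z_2\big),
\end{equation}
where $\theta_1,\theta_2$ are the total angles swept by the two coordinates. We call $(\ell,\theta_1,\theta_2)$ the \emph{monodromy} of $f$. It is also defined for quasi-periodic geodesics in $\Q_3$ (Definition \ref{defmono}).

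The closest earlier result is due to E. Musso and L. Nicolodi \cite{MN}. They observed that closed geodesics lie in $\Q_3$. They then proved that, on the two-parameter family $\ell=0<\theta_1$, which contains all closed quasi-periodic geodesics, the period map $(\theta_1,\theta_2)$ is a diffeomorphism onto
\begin{equation}\label{MNdomain}
\{\theta_1>0,\ \ \theta_2>\pi,\ \ \theta_1^2+\theta_2^2<2\pi^2\}.
\end{equation}
In Lorentzian signature, a codimension reduction is proved in \cite{EMN}, and an analogue of \cite{MN} for closed spacelike curves in dimension three in \cite{Mu26}. We know of no corresponding result for the full three-parameter family of geodesics in $\Q_4$.

One might expect the monodromy to be always a complete invariant, with range bounded by the hyperboloid $\theta_1^2+\theta_2^2-\ell^2=2\pi^2$. Both expectations are false. To give the correct statement, set
\begin{gather*}
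\D=\big([0,\infty)\times[0,\pi]\big)\setminus\{(0,\pi)\},\qquad d=\pi^2-\theta_1^2,\qquad T_0=\sqrt{2\pi^2+\ell^2-\theta_1^2},\\
\D^*=\big\{(\ell,\theta_1)\in\D\ :\ d\,(d+\ell^2)(\pi^2+3\ell^2)<2\pi^2\ell^2(\pi^2+\ell^2)\big\}.
\end{gather*}
Our main result is the following (Theorem \ref{main}).

\begin{theorem*}
Let $n\ge4$. The monodromy of a quasi-periodic conformal geodesic in $\Q_n$ satisfies $(\ell,\theta_1)\in\D$ and $\theta_2>\pi$. The geodesic lies in no $3$-sphere if and only if $\ell>0$ and $0<\theta_1<\pi$. For a triple in $\D\times(\pi,\infty)$, let $N$ be the number of conformal classes of geodesics with that monodromy.
\begin{itemize}
\item[$(i)$] If $(\ell,\theta_1)\notin\D^*$, then $N=1$ for $\theta_2<T_0$, and $N=0$ otherwise.
\item[$(ii)$] If $(\ell,\theta_1)\in\D^*$, there is $T_1=T_1(\ell,\theta_1)>T_0$ such that $N=1$ for $\theta_2\le T_0$ and for $\theta_2=T_1$, $N=2$ for $T_0<\theta_2<T_1$, and $N=0$ for $\theta_2>T_1$.
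\item[$(iii)$] When $N=2$, the two geodesics have different wavelengths. Thus $(\ell,\theta_1,\theta_2,L)$ determines the geodesic up to a conformal transformation.
\end{itemize}
\end{theorem*}

The value $T_1$ is attained exactly by the geodesic for which the mean $\bar u$ of $u$ satisfies $\bar uP'(\bar u)=P(\bar u)$. The slice $\ell=0$ of $(i)$ gives back the bijection of \cite{MN} onto \eqref{MNdomain}.

Our method differs from that of \cite{MN}, which differentiates complete elliptic integrals of the third kind. We regard $\ell,\theta_1,\theta_2$ as three Floquet exponents of a single Lam\'e operator. We then deform the operator keeping its period and two of the exponents fixed, so that the problem becomes one-dimensional. The solutions of Lam\'e's equation that we use are Hermite's \cite[Ch.~XXIII]{WW}. Period-preserving deformations of finite-gap operators are the subject of \cite{GS}, and were applied to Euclidean curves in \cite{CI}. We prove the few facts that we need about them.

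Section \ref{review} recalls the material taken from \cite{MMR}. Section \ref{sezvert} deals with vertices, and also extends the codimension reduction to invariant functionals of any order. In Section \ref{sezmono} we introduce the monodromy and its deformations. The main theorem is proved in Section \ref{sezmain}, except for one inequality which is postponed to the Appendix. Section \ref{sezclosed} applies it to closed curves.

\section{Conformal geodesics in $\Q_n$: a short review}\label{review}

We view $\Q_n$ as the projectivized positive light cone of the Lorentzian space $(\R^{n+2},\langle\,,\rangle)$. Conformal transformations, of either orientation, are the Lorentz transformations preserving this cone. Totally umbilical $j$-spheres correspond to Lorentzian subspaces of dimension $j+2$. The \textbf{dimension} of a curve is that of the smallest sphere containing it. We take $n\ge4$; this is no restriction, because the equations below do not depend on $n$.

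Let $f:I\to\Q_n$ be a smooth immersion of an open interval. In a Euclidean chart, with arclength $s_e$ and curvature vector $\kappa$, the conformal arclength is the continuous form $\di s=|\nabla^\perp\kappa/\di s_e|^{1/2}\di s_e$. Its zeros are the \textbf{vertices}. A curve all of whose points are vertices lies in a circle \cite[Proposition 3.1]{MMR}. The functional $\int\di s$ is not smooth at vertices, so we ask for stationarity only away from them.

\begin{definition}
The immersion $f$ is a \textbf{conformal geodesic} if $\int\di s$ is stationary under all variations with compact support in the complement of the set of vertices.
\end{definition}

Suppose that $f$ has no vertices, and denote $\di/\di s$ by a dot. By \cite[Sections 3 and 5]{MMR} there is a frame $e_0,\dots,e_{n+1}$ along $f=[e_0]$ such that
\begin{equation}\label{frenet}
\begin{gathered}
\dot e_0=e_1,\qquad \dot e_1=\mu_1e_0+e_{n+1},\qquad \dot e_{n+1}=\mu_1e_1+e_2,\\
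\dot e_2=e_0+\textstyle\sum_b q^be_b,\qquad \dot e_b=-q^be_2\quad(3\le b\le n).
\end{gathered}
\end{equation}
Here $e_0,e_{n+1}$ are null, $\langle e_0,e_{n+1}\rangle=-1$, and $e_1,\dots,e_n$ is an orthonormal basis of their orthogonal complement. We have chosen the $e_b$ parallel for the normal connection. The lift $e_0$ and the function $\mu_1$ are determined by $f$, and $q=(q^b)$ is determined up to a constant element of $O(n-2)$. Conversely, any smooth $\mu_1,q$ define a curve without vertices, unique up to a conformal transformation. We set $u=|q|^2$, which is $\mu_2^2$ in the notation of \cite{MMR}. Two curves are \textbf{equivalent} if they differ by a conformal transformation and a translation of $s$.

By \cite[Theorem 5.3]{MMR}, $f$ is a conformal geodesic if and only if, for some constant $C_1$,
\begin{equation}\label{EL}
\mu_1=C_1-\tfrac32u,\qquad \ddot q=2(C_1-u)q .
\end{equation}
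In that case the span of $e_0,e_1,e_2,e_{n+1},\sum q^be_b,\sum\dot q^be_b$ is constant \cite[Theorem 5.4]{MMR}. These vectors are combinations of derivatives of $e_0$, so
\begin{equation}\label{dim}
\dim f=2+\operatorname{rank}(q,\dot q).
\end{equation}
Equation \eqref{EL} has the first integrals
\[
C_2^2=|q|^2|\dot q|^2-(q\cdot\dot q)^2,\qquad C_3=|\dot q|^2+u^2-2C_1u,
\]
and therefore
\begin{equation}\label{P}
\dot u^2=4P(u),\qquad \ddot u=2P'(u),\qquad P(x)=-x^3+2C_1x^2+C_3x-C_2^2 .
\end{equation}

\section{Vertices and codimension reduction}\label{sezvert}

We begin with the list of all solutions of \eqref{EL}. Jacobi's functions and the complete integrals $K,E$ are written in terms of the parameter $m$, the square of the modulus.

\begin{proposition}\label{list}
Every conformal geodesic without vertices extends to a real analytic one, without vertices, defined for all $s\in\R$. Up to equivalence, these complete geodesics are the following:
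\begin{itemize}
\item[$(a)$] those with $u$ constant, one for each pair $(u,C_1)$ with either $u=0$, or $u>0$ and $C_1\le u$;
\item[$(b)$] one for each $C_1>0$, with $u=2C_1\sech^2(\sqrt{2C_1}\,s)$;
\item[$(c)$] the \textbf{quasi-periodic} ones, one for each triple
\begin{equation}\label{xi}
\xi_0\le0\le\xi_1<\xi_2,\qquad \xi_0<\xi_1,
\end{equation}
with $P(x)=\prod_j(\xi_j-x)$ and
\[
u=\xi_0+(\xi_2-\xi_0)\dn^2\big(\sqrt{\xi_2-\xi_0}\,s\big),\qquad m=\frac{\xi_2-\xi_1}{\xi_2-\xi_0}.
\]
\end{itemize}
The dimension is $2$ if $u\equiv0$, it is $4$ if $P(0)\ne0$, and it is $3$ otherwise.
\end{proposition}

\begin{proof}
The integral $C_3$ bounds $q$ and $\dot q$, so $q$ is defined and analytic on $\R$. The same then holds for the solution of the linear system \eqref{frenet}. The geodesic is determined by $C_1$ and by the Gram matrix of $q(0),\dot q(0)$.

If $u$ is constant, $\ddot u=0$ gives $q\cdot\dot q=0$ and $|\dot q|^2=2u(u-C_1)$. Conversely, such initial data give a rest point or a uniform circular motion of $q$. This is $(a)$.

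Otherwise $P$ is positive somewhere on $(0,\infty)$, while $P(0)\le0$. So $P$ has real roots $\xi_0\le0\le\xi_1<\xi_2$, and $u$ attains the simple root $\xi_2$, say at $s=0$. The Gram matrix is then $\operatorname{diag}(\xi_2,-P(0)/\xi_2)$, which proves existence and uniqueness for each such $P$. Solving \eqref{P} gives $(b)$ if $\xi_0=\xi_1=0$, and $(c)$ in the other cases. The last assertion follows from \eqref{dim}.
\end{proof}

\begin{theorem}\label{vertices}
A conformal geodesic $f:I\to\Q_n$ which has a vertex is contained in a circle. Hence every conformal geodesic has dimension at most four.
\end{theorem}

\begin{proof}
Suppose that $f$ has a vertex and also a point which is not a vertex. Then some component $J$ of the set of non-vertices has an endpoint $t_0\in I$, which is a vertex. A primitive $s$ of $\di s$ is of class $C^1$ on $I$, and its derivative vanishes at $t_0$. By Proposition \ref{list}, $f=\hat f\circ s$ on $J$, where $\hat f$ is smooth on all of $\R$. Differentiating and letting $t\to t_0$ gives $\di f=0$ at $t_0$. This is impossible for an immersion.
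\end{proof}

The number four reflects only the order of the functional. The following elementary statement, which is not used later, makes this precise.

\begin{proposition}
Let $k\ge3$, and let $\Lambda$ be a smooth function on an open set of symmetric matrices $G=(G_{ij})_{0\le i,j\le k}$. Let $\gamma$ be a lift to the light cone of an immersed curve $f$, and put $G_{ij}(\gamma)=\langle\gamma^{(i)},\gamma^{(j)}\rangle$. Suppose that $\int\Lambda(G(\gamma))\di t$ is stationary under compactly supported variations in the cone, and that $\partial\Lambda/\partial G_{kk}$ never vanishes along $\gamma$. Then $\dim f\le 2k-2$.
\end{proposition}

\begin{proof}
Write $\di\Lambda=\sum\Lambda_{ij}\di G_{ij}$ with $\Lambda_{ij}=\Lambda_{ji}$. The variation fields are the compactly supported fields orthogonal to $\gamma$. Hence $\sum_{i,j}(-1)^i(\Lambda_{ij}\gamma^{(j)})^{(i)}$ is a multiple of $\gamma$. This is a linear equation of order $2k$ for $\gamma$, with scalar coefficients and leading coefficient $\pm\Lambda_{kk}\neq0$. So $\gamma$ spans a subspace of dimension at most $2k$. That subspace is Lorentzian, since it contains two independent null vectors.
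\end{proof}

The conformal arclength is the case $k=3$, $\Lambda=(-\det G)^{1/4}/G_{11}$. Indeed, for $\gamma=\varphi e_0$ equations \eqref{frenet} give $\det G=-\varphi^8(\di s/\di t)^{12}$ and $G_{11}=\varphi^2(\di s/\di t)^2$, and the cofactor of $G_{33}$ is $-G_{11}^3\neq0$.

\section{The monodromy and the Lam\'e equation}\label{sezmono}

Let $f$ be quasi-periodic. Let $L$ be the least period of $u$, and $\bar u$ its mean. The polynomial $P(x)+x$ has real roots $x_0,x_1,x_2$, which satisfy
\begin{equation}\label{roots}
x_0\le\xi_0\le0\le x_1\le\xi_1<\xi_2<x_2 .
\end{equation}
If $\xi_0<0<\xi_1$, this follows, with strict inequalities, from the signs of $P(x)+x$ at $\xi_0,0,\xi_1,\xi_2$. The other cases follow by continuity, since $P(\xi_2)+\xi_2>0$. Note that $x_1=\xi_1$ exactly when $\xi_1=0$.

\begin{definition}\label{defmono}
The \textbf{monodromy} of $f$ is $(\ell,\theta_1,\theta_2)=(\phi_0(L),\phi_1(L),\phi_2(L))$, where
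\[
\phi_j(s)=\int_0^s\frac{\sqrt{|x_j|}}{|u-x_j|}\,\di s .
\]
When $\xi_1=0$ we set $\theta_1=\pi$.
\end{definition}

If $\dim f=4$, the integration in \cite[Section 6]{MMR}, read in a Euclidean chart, shows that $f$ is equivalent to the curve in $\mathbb C^2$
\begin{equation}\label{model}
\frac{e^{\phi_0}}{\sqrt{(x_2-x_1)(u-x_0)}}
\Big(\sqrt{(x_2-x_0)(u-x_1)}\,e^{i\phi_1},\ \sqrt{(x_1-x_0)(x_2-u)}\,e^{i\phi_2}\Big).
\end{equation}
(There $x_0=-\lambda^2$, $x_1=\tau_1^2$, $x_2=\tau_2^2$.) This gives \eqref{mono}.

We now rescale $u$ to have period one and mean zero. Put
\begin{equation}\label{scale}
w(t)=L^2\big(u(Lt)-\bar u\big),\qquad \eta_j=L^2(\xi_j-\bar u),\qquad y_j=L^2(x_j-\bar u).
\end{equation}
From now on, integrals without limits are taken over $t\in[0,1]$. We have $w_t^2=4p(w)$ and $w_{tt}=2p_y(w)$, where
\[
p(y)=\prod_j(\eta_j-y)=p_0+p_1y+\sigma y^2-y^3,\qquad \eta_0<\eta_1<0<\eta_2,\qquad p_0>0 .
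\]
The function $w$ depends only on $m\in(0,1)$:
\begin{gather}
w=\eta_0+4K^2\dn^2(2Kt)=8\pi^2\sum_{j\ge1}\frac{j\,\mathsf q^j}{1-\mathsf q^{2j}}\cos2\pi jt,\label{fourier}\\
\eta_0=-4KE,\qquad \eta_1-\eta_0=4K^2(1-m),\qquad \eta_2-\eta_0=4K^2 .\label{etas}
\end{gather}
Here $\mathsf q\in(0,1)$ is the nome, and the Fourier series is classical \cite[22.11.13]{DLMF}. By Parseval's identity, $\nu=\int w^2$ has positive derivative with respect to $\mathsf q$ and ranges over $(0,\infty)$. We use $\nu$ as the parameter, and from now on \emph{a prime denotes $\partial/\partial\nu$}. We also set
\[
k=p_1/p_0=-\textstyle\sum_j1/\eta_j .
\]

\begin{lemma}\label{ineq}
For every $\nu>0$,
\begin{gather}
p_1=3\nu,\qquad k>0,\qquad 3+2\sigma k>0,\label{in1}\\
\eta_0\eta_1>\eta_2(\eta_1-\eta_0),\qquad k|\eta_0|<2 .\label{in2}
\end{gather}
As $\nu\to0$, $w\to0$ uniformly, $(\eta_0,\eta_1,\eta_2)\to(-\pi^2,0,0)$ and $k\to3/(2\pi^2)$.
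\end{lemma}

\begin{proof}
The identities $\int w_{tt}=0$ and $\int(ww_t)_t=0$ read
\[
p_1=3\nu,\qquad p_0+2\sigma\nu=\tfrac52\textstyle\int w^3 .
\]
All the coefficients in \eqref{fourier} are positive, so $\int w^3>0$. Since $k=3\nu/p_0$, this proves \eqref{in1}. The limits of $w$ and $\eta_j$ follow from \eqref{fourier} and \eqref{etas}, and then $3/k=-2\sigma+\frac5{2\nu}\int w^3\to2\pi^2$.

From $\dn(z)\dn(z+K)=\sqrt{1-m}$ and the inequality between arithmetic and geometric means, the mean of $\dn^2$ exceeds $\sqrt{1-m}$. Hence $\eta_0^2>(\eta_1-\eta_0)(\eta_2-\eta_0)$, that is, $\eta_0(\eta_1+\eta_2)>\eta_1\eta_2$. This is the first inequality in \eqref{in2}. Dividing it by $\eta_1\eta_2<0$ gives $k|\eta_0|=1+\eta_0/\eta_1+\eta_0/\eta_2<2$.
\end{proof}

For $y\notin[\eta_1,\eta_2]$ define
\[
\Gamma(y)=\Gamma(y,\nu)=\sqrt{|p(y)|}\int\frac{\di t}{|w-y|}.
\]

\begin{lemma}\label{gamma}
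The function $\Gamma$ extends continuously to $\eta_1$ and $\eta_2$. It maps $(-\infty,\eta_0]$ decreasingly onto $[0,\infty)$, $[\eta_0,\eta_1]$ increasingly onto $[0,\pi]$, and $[\eta_2,\infty)$ increasingly onto $[\pi,\infty)$. In the interior of these intervals,
\begin{equation}\label{dgamma}
|\Gamma_y|=\frac{|y|}{2\sqrt{|p(y)|}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=w-y$. Expanding $p(w)$ in powers of $v$, we find
\[
(w_t/v)_t=-4p(y)v^{-2}-2p_y(y)v^{-1}-2v .
\]
Hence $2p(y)\int v^{-2}+p_y(y)\int v^{-1}=y$, that is,
\[
\partial_y\Big(\sqrt{|p|}\int v^{-1}\Big)=\frac{y\sqrt{|p|}}{2p}.
\]
This gives \eqref{dgamma}, the monotonicity, and the divergence at $\pm\infty$. Clearly $\Gamma(\eta_0)=0$. For $j=1,2$, the function $w$ takes the value $\eta_j$ once in each period, say at $t_j$, and $w-\eta_j=p_y(\eta_j)(t-t_j)^2+O((t-t_j)^4)$. Therefore $\int|v|^{-1}\sim\pi\,|p_y(\eta_j)(y-\eta_j)|^{-1/2}$ as $y\to\eta_j$, and $\Gamma\to\pi$.
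\end{proof}

Since $|P(x_j)|=|x_j|$, Definition \ref{defmono} becomes, in all cases,
\begin{equation}\label{monogamma}
(\ell,\theta_1,\theta_2)=\big(\Gamma(y_0),\Gamma(y_1),\Gamma(y_2)\big).
\end{equation}
By \eqref{dgamma}, the monodromy is a continuous function of the triple \eqref{xi}. So the monodromy of a three-dimensional geodesic is the limit of those of the nearby four-dimensional ones.

\begin{proposition}\label{coord}
The map $f\mapsto(\ell,\theta_1,\nu)$ is a bijection from the equivalence classes of quasi-periodic geodesics onto $\D\times(0,\infty)$. Moreover $\theta_2>\pi$, and $\dim f=4$ if and only if $\ell>0$ and $0<\theta_1<\pi$.
\end{proposition}

\begin{proof}
Set $g(y)=\prod_j(y_j-y)$. By \eqref{scale},
\begin{equation}\label{g}
g(y)=p(y)+\alpha(y+b),\qquad \alpha=L^4,\quad b=L^2\bar u ,
\end{equation}
and in particular $y_0+y_1+y_2=\sigma$. By \eqref{roots}, $y_0\le\eta_0\le y_1\le\eta_1$ and $y_2>\eta_2$. Hence $(y_0,y_1)\ne(\eta_0,\eta_1)$, and Lemma \ref{gamma} gives $(\ell,\theta_1)\in\D$ and $\theta_2>\pi$.

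Conversely, let $(\ell,\theta_1,\nu)\in\D\times(0,\infty)$. By Lemma \ref{gamma} there are unique $y_0\le\eta_0$ and $y_1\in[\eta_0,\eta_1]$ with $\Gamma(y_0)=\ell$ and $\Gamma(y_1)=\theta_1$. We must take $y_2=\sigma-y_0-y_1$, and $y_2>\eta_2$ because $(\ell,\theta_1)\neq(0,\pi)$. The function $g-p$ is affine, and its values at the $\eta_j$ are $g(\eta_0)\le0$, $g(\eta_1)\ge0$, $g(\eta_2)>0$. So $g-p=\alpha(y+b)$, with
\begin{equation}\label{ab}
\alpha>0,\qquad \eta_0\le-b\le\eta_1<0 .
\end{equation}
By \eqref{scale} and \eqref{g}, the only possible roots of $P$ are $\xi_j=\alpha^{-1/2}(\eta_j+b)$. They satisfy \eqref{xi}. The corresponding geodesic has $u(s)=\alpha^{-1/2}\big(w(\alpha^{-1/4}s)+b\big)$, so it gives back $w,\alpha,b$, and hence the $y_j$.

Finally, $\dim f=4$ means $\xi_0\xi_1\ne0$. This is equivalent to $g(\eta_0)g(\eta_1)\neq0$, that is, to $y_0<\eta_0<y_1<\eta_1$.
\end{proof}

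The next lemma describes how the $y_j$ move when $\nu$ varies and the monodromy is kept fixed.

\begin{lemma}\label{flow}
Let $y=y(\nu)$ be either one of the $\eta_j$, or a smooth function with values outside $\{\eta_0\}\cup[\eta_1,\eta_2]$ such that $\Gamma(y(\nu),\nu)$ is constant. Then
\begin{equation}\label{eqflow}
y'=\frac1y+\frac k2 .
\end{equation}
Moreover, $\sigma'=k/2$.
\end{lemma}

\begin{proof}
In the second case set
\[
\psi_\pm(t)=|w-y|^{1/2}\exp\Big(\pm\sqrt{p(y)}\int_0^t\frac{\di t}{w-y}\Big).
\]
For $y=\eta_0,\eta_1,\eta_2$, let $\psi_+=\psi_-$ be $\dn(2Kt)$, $\cn(2Kt)$, $\sn(2Kt)$ respectively. In every case $\psi_\pm$ is smooth in $(t,\nu)$, the product $\psi_+\psi_-$ is $w-y$ times a non-zero factor independent of $t$, and $\psi_\pm(t+1)=\rho^{\pm1}\psi_\pm(t)$ with $\rho$ independent of $\nu$. Where $w\ne y$,
\[
\frac{(\psi_\pm)_{tt}}{\psi_\pm}=\frac{p_y(w)}{w-y}+\frac{p(y)-p(w)}{(w-y)^2}=\sigma-2w-y .
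\]
So $\psi_\pm$ solve Lam\'e's equation $-\psi_{tt}-2w\psi=(y-\sigma)\psi$. Differentiate the equation for $\psi_+$ with respect to $\nu$, multiply by $\psi_-$, and integrate by parts. The boundary terms cancel, because $\psi_+'$ has the same multiplier $\rho$ as $\psi_+$. We obtain
\[
0=\int(2w'+y'-\sigma')(w-y)=1-(y'-\sigma')\,y ,
\]
where we used $\int w=\int w'=0$ and $\int2ww'=1$. Thus $y'=1/y+\sigma'$. Summing over $y=\eta_0,\eta_1,\eta_2$ gives $\sigma'=-k+3\sigma'$, that is, $\sigma'=k/2$.
\end{proof}

\section{The classification theorem}\label{sezmain}

Fix $(\ell,\theta_1)\in\D$. By Proposition \ref{coord}, the geodesics with these two invariants form a family parametrized by $\nu\in(0,\infty)$. Along it $y_0,y_1,y_2,\alpha,b$ are smooth. Indeed, each of $y_0,y_1$ is either identically one of the $\eta_j$, or is given by the implicit function theorem. We have to study the function
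\[
T(\nu)=\theta_2=\Gamma(y_2(\nu),\nu).
\]
Write $g=g_0+g_1y+\sigma y^2-y^3$, so that $g_0=p_0+\alpha b>p_0$ and $g_1=p_1+\alpha$. Define
\begin{equation}\label{Phi}
\Phi=k+\sum_j\frac1{y_j}=\frac{p_1}{p_0}-\frac{g_1}{g_0}=\frac{\alpha\,(kb-1)}{g_0}.
\end{equation}
The roots $y_0$ and $y_1$ obey \eqref{eqflow}. Since $y_2=\sigma-y_0-y_1$,
\begin{equation}\label{y2}
y_2'=\frac1{y_2}+\frac k2-\Phi .
\end{equation}
Lemma \ref{flow}, applied to the level curves of $\Gamma$, says that $\Gamma_\nu+(1/y+k/2)\Gamma_y=0$ for $y>\eta_2$. Also $\alpha=\frac12\sum_j(y_j^2-\eta_j^2)$. Therefore
\begin{equation}\label{Tprime}
T'=-\frac{y_2\,\Phi}{2\sqrt{|p(y_2)|}},\qquad \alpha'=-y_2\,\Phi .
\end{equation}

\begin{lemma}\label{key}
At every zero of $\Phi$ we have $\Phi'>0$. Hence $T$ has at most one critical point, and such a point is a non-degenerate maximum.
\end{lemma}

\begin{proof}
Since $\sum\eta_j^{-1}=-k$ and $\sum\eta_j^{-2}=k^2-2\sigma/p_0$, equation \eqref{eqflow} gives
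\[
p_0'=p_0\sum_j\Big(\frac1{\eta_j^2}+\frac k{2\eta_j}\Big)=\frac{k^2}2p_0-2\sigma .
\]
With $p_1'=3$, this yields
\[
\Big(\frac{p_1}{p_0}\Big)'=\frac{3+2\sigma k}{p_0}-\frac{k^3}2 .
\]
At a zero of $\Phi$ all three $y_j$ obey \eqref{eqflow}, and we have $\sum y_j^{-1}=-k$, $\sum y_j=\sigma$ and $g_1'=3+\alpha'=3$. So the same computation applies with $g$ in place of $p$. Subtracting the two results,
\[
\Phi'=(3+2\sigma k)\Big(\frac1{p_0}-\frac1{g_0}\Big),
\]
which is positive by \eqref{in1}.
\end{proof}

\begin{lemma}\label{limits}
As $\nu\to\infty$, $T\to\pi$. As $\nu\to0$, $T\to T_0$ and $\Phi\to\Phi_0$, where
\[
\Phi_0=\frac3{2\pi^2}-\frac1{\pi^2+\ell^2}-\frac1d+\frac1{d+\ell^2}
=\frac{\pi^2+3\ell^2}{2\pi^2(\pi^2+\ell^2)}-\frac{\ell^2}{d(d+\ell^2)},
\]
and $\Phi_0=-\infty$ if $d=0$. In particular, $\Phi_0<0$ if and only if $(\ell,\theta_1)\in\D^*$.
\end{lemma}

\begin{proof}
As $\nu\to0$, Lemma \ref{ineq} shows that $\Gamma(y)\to\sqrt{|y+\pi^2|}$ locally uniformly on $y\ne0$. By the monotonicity of $\Gamma$, we get $y_0\to-\pi^2-\ell^2$ and $y_1\to-d$, with $y_1<0$. Hence $y_2\to d+\ell^2>0$, and the limits of $T$ and $\Phi$ follow.

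As $\nu\to\infty$ we have $m\to1$, so $\delta=\eta_1-\eta_0=4K^2(1-m)\to0$. Put $\varepsilon=\eta_0-y_0$. By \eqref{dgamma} and \eqref{etas},
\[
\ell=\int_0^\varepsilon\frac{(4KE+z)\,\di z}{2\sqrt{z(z+\delta)(z+4K^2)}} .
\]
Since $E\ge1$ and $K\ge\pi/2$, the integrand is at least $1/(2z)$ for $\delta\le z\le1$. Thus $\min(\varepsilon,1)\le e^{2\ell}\delta$, and $y_2-\eta_2\le\varepsilon+\delta\to0$. For $y>\eta_2$ we have $y^2\le(y-\eta_0)(y-\eta_1)$. So \eqref{dgamma} gives $0<T-\pi\le\sqrt{y_2-\eta_2}\to0$.
\end{proof}

To compare wavelengths we need one more fact, whose proof is given in the Appendix.

\begin{lemma}\label{rmono}
The positive function $r=y_2+b$ satisfies $r'>0$.
\end{lemma}

\begin{theorem}\label{main}
Let $(\ell,\theta_1)\in\D$.
\begin{itemize}
\item[$(i)$] If $(\ell,\theta_1)\notin\D^*$, then $T'<0$, and $T$ decreases from $T_0$ to $\pi$.
\item[$(ii)$] If $(\ell,\theta_1)\in\D^*$, then $T$ increases strictly from $T_0$ to a non-degenerate maximum $T_1$, and then decreases strictly to $\pi$. The maximum is attained at the only geodesic of the family for which $\bar u\,\frac{\di P}{\di x}(\bar u)=P(\bar u)$.
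\item[$(iii)$] If $\nu_1<\nu_2$ and $T(\nu_1)=T(\nu_2)$, then $L(\nu_2)<L(\nu_1)$.
\end{itemize}
Together with Proposition \ref{coord}, this gives the second theorem of the Introduction.
\end{theorem}

\begin{proof}
Suppose that $\Phi_0<0$. By \eqref{Tprime}, $T$ increases for small $\nu$, starting from $T_0>\pi$. As it tends to $\pi$ at infinity, it has a critical point, and Lemma \ref{key} gives the behaviour stated in $(ii)$. By \eqref{Phi} the critical point is characterized by $kb=1$, and $kb=\bar u\frac{\di P}{\di x}(\bar u)/P(\bar u)$.

Suppose that $\Phi_0>0$. At a first zero of $\Phi$ we would have $\Phi'\le0$, against Lemma \ref{key}. So $\Phi>0$ everywhere.

Suppose that $\Phi_0=0$. Then $\ell>0$ and $0<\theta_1<\pi$, because $\Phi_0=1/(2\pi^2)$ when $\ell=0$ or $\theta_1=0$. Decreasing $\theta_1$ slightly makes $\Phi_0$ positive. For fixed $\nu$, the value $\Phi(\nu)$ depends continuously on $\theta_1$, so the previous case gives $\Phi\ge0$. Lemma \ref{key} then excludes zeros. This proves $(i)$.

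For $(iii)$, evaluate \eqref{g} at $y_2$ to get $|p(y_2)|=\alpha r$. Then \eqref{Tprime} and $L^2=\sqrt\alpha$ give
\[
(L^2)'=\sqrt r\;T' .
\]
Let $\theta_2=T(\nu_1)=T(\nu_2)$. By $(i)$ and $(ii)$, $T>\theta_2$ on $(\nu_1,\nu_2)$. Integrating by parts and using Lemma \ref{rmono},
\[
L(\nu_2)^2-L(\nu_1)^2=-\int_{\nu_1}^{\nu_2}(T-\theta_2)\,(\sqrt r)'\,\di\nu<0 .\qedhere
\]
\end{proof}

\begin{remark}
On the four-dimensional geodesics, the monodromy map is therefore a local diffeomorphism off the surface $kb=1$, and it has a Whitney fold along that surface. Injectivity already fails in $\Q_3$, for non-closed curves, since $\D^*$ contains the half-line $\theta_1=\pi$, $\ell>0$. There $\xi_1=0$, and the condition for the maximum becomes $2\bar u=\xi_0+\xi_2$. This is the equation $K=2E$, whatever the value of $\ell$.
\end{remark}

\section{Closed geodesics}\label{sezclosed}

The family studied in \cite{MN} is given by $\xi_0=0$ and $\xi_1\xi_2>1$, that is, by $\ell=0<\theta_1$. Their period map is $(-\theta_2,\theta_1)/2\pi$. Since $\D^*$ does not meet the line $\ell=0$, Theorem \ref{main}$(i)$ reproves that this family is in bijection with \eqref{MNdomain}. The closed curves correspond to the points at which $\theta_1/\pi$ and $\theta_2/\pi$ are rational \cite[Theorem A]{MN}.

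The curves \eqref{model} never close up in $\Q_n$, but they do in its simplest quotients. For $h>0$ and $n\ge4$, let
\[
H=(\R^n\setminus\{0\})/(x\sim e^hx)\cong\mathbb S^1\times\mathbb S^{n-1}.
\]
Conformal geodesics of $H$, and their dimension, are defined by lifting to $\R^n\setminus\{0\}\subset\Q_n$.

\begin{corollary}
Up to conformal transformations of $H$, the closed conformal geodesics of dimension four with non-constant $u$ are in bijection with the classes of quasi-periodic geodesics such that
\[
\ell>0,\qquad 0<\theta_1<\pi,\qquad \ell/h,\ \theta_1/\pi,\ \theta_2/\pi\ \text{ are rational}.
\]
Each such triple thus corresponds to exactly $N\le2$ closed geodesics, with $N$ as in the Introduction. Each of the values $N=1$ and $N=2$ occurs for infinitely many triples.
\end{corollary}

\begin{proof}
A lift $f$ of such a closed geodesic satisfies $f(s+S)=e^{jh}f(s)$ for some $S>0$ and $j\in\mathbb Z$. So $f$ is quasi-periodic and $S=aL$ for a positive integer $a$. Let $\Sigma$ be the $4$-sphere containing $f$. The dilation $e^{jh}$ and the map $M^a$ both send $e_0(s)$ to $e_0(s+S)$, so they agree on $\Sigma$. Since $\ell>0$, the map $M^a$ has exactly two fixed points. Hence $j\ne0$. The closed invariant set $\Sigma$ then contains $0$ and $\infty$, and these are the two fixed points.

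A conformal transformation taking $f$ to the model \eqref{model} in $\mathbb C^2\subset\R^n$ therefore preserves $\{0,\infty\}$. It has the form $x\mapsto cAx$ or $x\mapsto cAx/|x|^2$, with $c>0$ and $A\in O(n)$, and so it descends to $H$. By \eqref{mono}, the model closes up in $H$ if and only if $a\ell\in h\mathbb Z$ and $a\theta_1,a\theta_2\in2\pi\mathbb Z$ for some $a\geq1$. By Liouville's theorem, conformal transformations of $H$ lift to conformal transformations of $\Q_n$. So inequivalent models remain inequivalent in $H$.

The last assertion follows from Theorem \ref{main}, since $\D^*$ has non-empty interior.
\end{proof}

\section{Appendix}

We prove Lemma \ref{rmono}, with the notation of Section \ref{sezmain}.

\begin{proof}
We have $\alpha r=-p(y_2)=\prod_j(y_2-\eta_j)$. By \eqref{eqflow} and \eqref{y2},
\[
\frac{(y_2-\eta_j)'}{y_2-\eta_j}=-\frac1{y_2\eta_j}-\frac\Phi{y_2-\eta_j}.
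\]
By \eqref{g},
\[
\sum_j\frac1{y_2-\eta_j}=\frac{p_y(y_2)}{p(y_2)}=\frac{(y_2-y_0)(y_2-y_1)+\alpha}{\alpha r}.
\]
Take the logarithmic derivative of $\alpha r$, and use \eqref{Phi}, \eqref{Tprime} and $g_0=y_0y_1y_2$. The result is
\[
g_0\,r'=k\,r\,y_0y_1-(kb-1)B,\qquad B=(y_2-y_0)(y_2-y_1)+\alpha-y_2r .
\]
By \eqref{ab}, $y_2-y_0\ge r$ and $y_2-y_1>y_2$, so $B>0$. By \eqref{ab} and \eqref{in2}, $kb\le k|\eta_0|<2$, so $kb-1<kb/2$. It is therefore enough to show that
\[
Z=2r\,y_0y_1-bB>0 .
\]
Substituting $\alpha b=y_0y_1y_2-p_0$, we get
\begin{align*}
Z&=y_0y_1y_2+b\,y_0y_1+b\,y_2(y_0+y_1+b)+p_0\\
 &=g(-b)+p_0-b^2(y_0+y_1+b).
\end{align*}
Now $g(-b)=p(-b)$ and $y_0+y_1<\eta_0+\eta_1$. Hence
\begin{align*}
Z&>p(-b)+p_0-b^2(\eta_0+\eta_1+b)\\
 &=\eta_2(\eta_0+b)(\eta_1+b)+\eta_0\eta_1(\eta_2+b).
\end{align*}
Finally, $\eta_0\eta_1>\eta_2(\eta_1-\eta_0)>0$ by \eqref{in2}, and $\eta_2+b>\eta_1+b\ge0$ by \eqref{ab}. So
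\[
Z>\eta_2(\eta_1+b)\big[(\eta_0+b)+(\eta_1-\eta_0)\big]=\eta_2(\eta_1+b)^2\ge0 .\qedhere
\]
\end{proof}

\end{document}
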